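\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Bn}{\mathcal{B}(n)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title{Skipless chains from Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why can a convex family of sets be split into width-many chains, none of which skips a level? We give a short proof of this theorem of Duffus, Howard and Leader, by checking Hall's condition directly. With a few extra lines, the argument gives the covering theorem of Bastide, Groenland, Jacob and Johnston, in any product of chains. We also give a short proof of the Engel--Leck theorem on the maximum width of a downset.
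\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Bn$ be the lattice of subsets of $[n]=\{1,\ldots,n\}$, and let $w(\F)$ denote the {\it width} of a family $\F$, the size of its largest antichain. A family $\C\subseteq\Bn$ is {\it convex} if it contains every set lying between two of its members. Examples include the {\it downsets}, the families closed under taking subsets. Write $X\prec Y$ if $X\subset Y$ and $|Y|=|X|+1$. A chain of the form $X_1\prec\cdots\prec X_k$ is {\it skipless}.

By Dilworth's theorem \cite{D}, any family $\C$ splits into $w(\C)$ chains. The main new theorem of Duffus, Howard and Leader \cite{DHL} is that, for convex $\C$, these chains can all be skipless. Our purpose is to give a simpler proof of this (see Theorem \ref{T:SD}).

The proof in \cite{DHL} is an induction on $|\C|$. Five reductions, the last using alternating paths, lead to a three-level configuration, which is excluded by counting degrees. A second proof is due to Bastide, Groenland, Jacob and Johnston \cite{BGJJ}, who showed that every $\F\subseteq\Bn$ can be covered by $w(\F)$ disjoint skipless chains. They combine degree counts, Menger's theorem and several inductions, following the method by which Lehman and Ron \cite{LR} found disjoint skipless chains between two levels. Chakrabarty and Seshadhri \cite{CS} later reproved the Lehman--Ron theorem. They take a maximum flow and a minimum cut in a minimal counterexample, and use projection along one coordinate to find an unused vertex on each successive level.

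Our proof shares with \cite{CS} the use of duality and of a single coordinate direction, but it never examines a system of chains or paths. We take a largest family of maximum Hall deficiency, and two inclusions show that it is closed upwards. Its deficiency is then the size of an antichain. There is no induction, reduction to three levels or degree count, and the only result quoted is Hall's theorem, used once. The passage from matchings to chains is Fulkerson's \cite{Fu}. The device of comparing an extremal set with one enlargement and one reduction, both made by a translation, is familiar from additive combinatorics, for instance from Kemperman's transform \cite{Ke}.

The other principal result of \cite{DHL} is a new proof of a theorem of Engel and Leck \cite{EL}, which finds the maximum width of a downset of given size. So that both results are covered, we prove this too (see Theorem \ref{T:maxwidth}), by adapting Frankl's proof \cite{Fr} of the Kruskal--Katona theorem.

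Section \ref{S:SD} contains the whole proof of the partition theorem. Section \ref{S:covers} extends it to arbitrary subsets of products of chains. Section \ref{S:max}, on the Engel--Leck theorem, is independent of the other two.

\section{Skipless Partitions of Convex Sets}\label{S:SD}

We use Hall's theorem \cite{H} in its defect form: {\it if $d\ge0$ is an integer and, in a finite bipartite graph with parts $U$ and $V$, every $S\subseteq U$ has at least $|S|-d$ neighbors, then some matching covers all but at most $d$ vertices of $U$.} This follows from the usual form on adding to $V$ a set of $d$ new vertices joined to all of $U$.

We write $X+i$ for $X\cup\{i\}$, and $\A+i$ for $\{X+i: X\in\A\}$.

\begin{theorem}[Duffus, Howard and Leader \cite{DHL}]\label{T:SD}
If $\C\subseteq\Bn$ is convex, then $\C$ can be partitioned into $w(\C)$ skipless chains.
\end{theorem}

\begin{proof}
For $\Sc\subseteq\C$, put
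$$\nabla\Sc=\{Y\in\C: X\prec Y\text{ for some }X\in\Sc\},\qquad \delta(\Sc)=|\Sc|-|\nabla\Sc|.$$
Given $\Sc\subseteq\C$ and $i\in[n]$, let
$$\R=\{X\in\Sc: X+i\in\C\setminus\Sc\},\qquad \Q=\{Y\in\nabla\Sc: Y+i\in\C\setminus\nabla\Sc\}.$$
No member of $\R$ or $\Q$ contains $i$. Convexity gives two inclusions.

{\bf (1)} $\nabla(\Sc\setminus\R)\subseteq(\nabla\Sc)\setminus\Q$.

Suppose that $X\prec Y$ with $X\in\Sc$ and $Y\in\Q$. Then $X\subset X+i\prec Y+i$, so $X+i\in\C$ by convexity. Since $Y+i\notin\nabla\Sc$, we have $X+i\notin\Sc$. Thus $X\in\R$.

{\bf (2)} $\nabla\bigl(\Sc\cup(\R+i)\bigr)\subseteq(\nabla\Sc)\cup(\Q+i)$.

Suppose that $X+i\prec Z$ with $X\in\R$ and $Z\in\C\setminus\nabla\Sc$, and let $Y=Z\setminus\{i\}$. Then $X\prec Y\subset Z$, so $Y\in\C$ by convexity, and hence $Y\in\nabla\Sc$. Thus $Y\in\Q$ and $Z\in\Q+i$.

Now let $\Sc$ be a family of largest size among those that maximize $\delta$.

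{\bf (3)} $\nabla\Sc\subseteq\Sc$.

Fix $i\in[n]$. By {\bf (1)} and {\bf (2)},
\begin{align*}
\delta(\Sc\setminus\R)&\ge\delta(\Sc)-|\R|+|\Q|,\\
\delta\bigl(\Sc\cup(\R+i)\bigr)&\ge\delta(\Sc)+|\R|-|\Q|.
\end{align*}
As $\Sc$ maximizes $\delta$, the first line gives $|\R|\ge|\Q|$. The second then shows that $\Sc\cup(\R+i)$ also maximizes $\delta$. This family has size $|\Sc|+|\R|$, so $\R$ is empty. Since $i$ was arbitrary, {\bf (3)} follows.

{\bf (4)} $\Sc\setminus\nabla\Sc$ is an antichain.

If $X\subsetneq Y$ are in $\Sc$, then a skipless chain from $X$ to $Y$ lies in $\C$ by convexity, and so lies in $\Sc$ by {\bf (3)}. Hence $Y\in\nabla\Sc$.

By {\bf (3)} and {\bf (4)}, the maximum value of $\delta$ is $|\Sc\setminus\nabla\Sc|\le w(\C)$. Apply Hall's theorem to two copies of $\C$, joining $X$ in the first to $Y$ in the second when $X\prec Y$. We obtain an injection $f$ into $\C$, defined on all but at most $w(\C)$ members of $\C$, with $X\prec f(X)$. The arcs $X\to f(X)$ partition $\C$ into skipless chains, each ending at a set where $f$ is undefined. So there are at most $w(\C)$ chains. There cannot be fewer, since a chain meets an antichain at most once.
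\end{proof}

\section{Skipless Covers in Products of Chains}\label{S:covers}

Order $\mathbb{Z}^n$ coordinatewise, and let $e_1,\ldots,e_n$ be its unit vectors. In this section $X+i$ means $X+e_i$, and $X\prec Y$ means that $Y=X+i$ for some $i$. Convexity is still meant in the sense of the order. The case $\C=\{0,1\}^n$ of the next statement is the theorem of \cite{BGJJ}.

\begin{theorem}\label{T:cover}
Let $\C\subseteq\mathbb{Z}^n$ be finite and convex. Then every $\F\subseteq\C$ can be covered by $w(\F)$ disjoint skipless chains in $\C$.
\end{theorem}

The one new point is that an element outside $\F$ may be matched to itself, in which case it is left out of the chains.

\begin{proof}
Define $\nabla$, $\R$ and $\Q$ as before. The proofs of {\bf (1)} and {\bf (2)} are unchanged, with $Y=Z-e_i$ in the latter. For $\Sc\subseteq\C$, put
$$N(\Sc)=(\nabla\Sc)\cup(\Sc\setminus\F).$$
Directly from the definitions, $\Q\cap\Sc=\emptyset$ and $\R+i\subseteq\nabla\Sc$. So {\bf (1)} and {\bf (2)} give
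$$N(\Sc\setminus\R)\subseteq N(\Sc)\setminus\Q,\qquad N\bigl(\Sc\cup(\R+i)\bigr)\subseteq N(\Sc)\cup(\Q+i).$$
Let $\Sc$ be a largest maximizer of $|\Sc|-|N(\Sc)|$. Since $\Q\subseteq N(\Sc)$, the proof of {\bf (3)} applies with this function in place of $\delta$, and {\bf (4)} follows as before. Thus $N(\Sc)\subseteq\Sc$, and
$$|\Sc|-|N(\Sc)|=|\F\cap(\Sc\setminus\nabla\Sc)|\le w(\F).$$
Hall's theorem gives an injection $f$ into $\C$, defined on all but at most $w(\F)$ members of $\C$, such that either $X\prec f(X)$ or $f(X)=X\notin\F$. Discard the fixed points, none of which is the image of another element. What remains contains $\F$, and the arcs $X\to f(X)$ partition it into at most $w(\F)$ skipless chains. Again there cannot be fewer.
\end{proof}

To recover the theorem of Lehman and Ron \cite{LR}, let $\F$ consist of distinct $X_1,\ldots,X_m$ on one level and distinct $Y_1,\ldots,Y_m$ on a higher level, with $X_k<Y_k$ for each $k$. Then $w(\F)=m$, and each of the $m$ chains joins some $X_k$ to some $Y_l$. A Lehman--Ron theorem for grids with additional long edges was proved by Black, Chakrabarty and Seshadhri \cite{BCS}.

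\section{Downsets of Largest Width}\label{S:max}

In the {\it level-colex} order, $X$ precedes $Y$ when $|X|<|Y|$, or when $|X|=|Y|$ and the largest element of $X\triangle Y$ is in $Y$. All initial segments below refer to this order. Each of them is a downset.

\begin{theorem}[Engel and Leck \cite{EL}]\label{T:maxwidth}
If $\D\subseteq\Bn$ is a downset and $\I$ is the initial segment of $\Bn$ of the same size, then $w(\D)\le w(\I)$.
\end{theorem}

As in \cite{DHL}, we count maximal elements. Write $\Delta\A$ for the family of all $X$ with $X\prec Y$ for some $Y\in\A$. A downset $\A$ has exactly $|\A|-|\Delta\A|$ maximal elements. If $\W$ is an antichain in $\D$, then it is the set of maximal elements of the downset $\A\subseteq\D$ that it generates. By the next proposition, the initial segment of size $|\A|$ has at least $|\W|$ maximal elements. These form an antichain in the initial segment of size $|\D|$, which proves Theorem \ref{T:maxwidth}.

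\begin{proposition}\label{P:shadow}
If $\A\subseteq\Bn$ and $\I$ is the initial segment of $\Bn$ of the same size, then $|\Delta\A|\ge|\Delta\I|$.
\end{proposition}

We follow the scheme that Frankl \cite{Fr} used for a single level. This avoids the classification and separate treatment of exceptional compressed families needed in \cite{DHL}.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $E=\{2,\ldots,n\}$, and put
$$\A_-=\{X\subseteq E: X\in\A\},\qquad \A_+=\{X\subseteq E: X+1\in\A\}.$$
Then $(\Delta\A)_-=\Delta(\A_-)\cup\A_+$ and $(\Delta\A)_+=\Delta(\A_+)$. Call $\A$ {\it shifted} if $\Delta(\A_-)\subseteq\A_+$. In that case
\begin{equation}\label{e:shadow}
|\Delta\A|=|\A_+|+|\Delta(\A_+)|.\tag{$*$}
\end{equation}
The family $\I$ is shifted, since exchanging an element for $1$ moves a set earlier. Also, $\I_-$ and $\I_+$ are initial segments of the power set of $E$.

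{\bf (A)} We may assume that $\A$ is shifted.

This is the standard shifting argument. Fix $j\in E$, and for $T\subseteq\{1,j\}$ let $\A_T=\{X\subseteq E\setminus\{j\}: X\cup T\in\A\}$. The corresponding four parts of $\Delta\A$ are
$$\Delta(\A_\emptyset)\cup\A_1\cup\A_j,\qquad \Delta(\A_1)\cup\A_{1j},\qquad \Delta(\A_j)\cup\A_{1j},\qquad \Delta(\A_{1j}).$$
Replace $\A_1$ by $\A_1\cup\A_j$ and, simultaneously, $\A_j$ by $\A_1\cap\A_j$. This preserves $|\A|$. The first and last parts above do not change, while the middle two become their union and a subset of their intersection. So $|\Delta\A|$ does not increase. If $\A$ is not shifted, then for some $j$ this operation increases $|\A_+|$. Hence finitely many such operations make $\A$ shifted.

{\bf (B)} $|\A_+|\ge|\I_+|$.

Suppose not. Then $|\A_-|>|\I_-|$ and $\I\ne\Bn$, so $[n]\notin\I$. Let $\J$ be the initial segment of the power set of $E$ of size $|\A_-|$. We show that $\I_+\subseteq\Delta\J$.

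Given $X\in\I_+$, let $j$ be the least element of $E\setminus X$. Any set between $X+1$ and $X+j$ in the order has the same size as they do, and the same elements greater than $j$. It therefore omits exactly one element of $[j]$, and so it contains $1$ unless it is $X+j$. Thus every subset of $E$ preceding $X+j$ also precedes $X+1$, and so belongs to $\I_-$. Since $|\J|>|\I_-|$, we get $X+j\in\J$ and $X\in\Delta\J$.

By {\bf (A)} and induction, $|\A_+|\ge|\Delta(\A_-)|\ge|\Delta\J|\ge|\I_+|$, a contradiction. This proves {\bf (B)}.

As initial segments are nested, {\bf (B)} and induction give $|\Delta(\A_+)|\ge|\Delta(\I_+)|$. Adding this to {\bf (B)}, and applying \eqref{e:shadow} to both $\A$ and $\I$, we obtain $|\Delta\A|\ge|\Delta\I|$.
\end{proof}

\end{document}
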